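\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\one}[1]{\mathbf{1}_{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\nb}{\nabla^{b}}
\newcommand{\hx}{\widehat{x}}
\newcommand{\ha}{\widehat{a}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\title[Helmholtz equations with large critical potentials]
{Helmholtz equations with Lipschitz coefficients and large critical potentials on exterior domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Morrey--Campanato resolvent estimates, uniform over all frequencies, for
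\[
L=-\nb\cdot a(x)\nb+c(x),\qquad \nb=\nabla+ib(x),
\]
with Dirichlet conditions on an exterior domain of $\R^n$, $n\ge3$. The matrix $a$ is only Lipschitz. The magnetic field and the potential are $O(|x|^{-2})$ with arbitrarily large constants, and $c$ need not be repulsive. For starshaped obstacles an explicit bound on $|x||a'|$ suffices, whatever the ellipticity ratio. For general obstacles the estimates are equivalent to the absence of high frequency quasimodes, and they hold for nontrapping $C^1$ metrics outside a $C^2$ obstacle. Examples show that the decay conditions on $a'$ and $c$ are sharp. Smoothing and endpoint Strichartz estimates follow.
\end{abstract}
\maketitle

\section{Introduction}

Solutions of the Helmholtz equation
\[
\Delta v+zv=f\qquad\text{on }\R^n,\quad n\ge3,
\]
obey bounds which do not deteriorate as $z$ approaches $[0,\infty)$. Their sharp form, due to Agmon--H\"ormander \cite{AH} and Perthame--Vega \cite{PV}, involves the norms
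\[
\|v\|_{\dot X}^2=\sup_{R>0}\frac1{R^2}\int_{r=R}|v|^2dS,\quad
\|v\|_{\dot Y}^2=\sup_{R>0}\frac1R\int_{r\le R}|v|^2,\quad
\|f\|_{\dot Y^*}=\sum_{j\in\mathbb Z}2^{j/2}\|f\|_{L^2(\cC_j)},
\]
where $r=|x|$ and $\cC_j=\{2^{j-1}\le r<2^j\}$.

Cacciafesta, D'Ancona and Luc\`a \cite[Theorem 1.1]{CDL1} extended these bounds to operators with fully variable coefficients outside a starshaped obstacle. They require three derivatives of the principal part $a$ to be small. The magnetic field and the negative part of the potential must be small and subcritical, and the potential almost repulsive. They also restrict the ellipticity ratio of $a$. When $n=3$ this forces $a$ to be constant, and for variable $a$ they obtain weaker, nonhomogeneous norms \cite[Theorem 1.2]{CDL1}. The sequel \cite{CDL2} reaches homogeneous norms for $n=3$ and some critical potentials, for $a$ close to the identity with three derivatives. Smallness and repulsivity are still needed there to cover all frequencies.

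Large perturbations have been treated when their decay is better than critical, see \cite{EGS,MMT,RT,MST}. For instance, Marzuola, Metcalfe and Tataru \cite{MMT} allow nontrapping $C^2$ metrics, provided $rb$ is summable over dyadic annuli and $r^2c$ is small at infinity. Rough coefficients, constant near infinity and subject to a monotonicity condition, are considered in \cite{GPS}. For potentials of size exactly $r^{-2}$, the results of \cite{BPST,BVZ,BM} use smallness or a condition on the radial derivative. Mizutani \cite{Miz} needs neither, but works in the closure of the test functions in $L^{n/2,\infty}$, which does not contain $r^{-2}$. Larra\'in-Hubach, Shapiro and Vodev \cite{LSV} handle either a large bounded magnetic potential or a nontrapping obstacle, and leave open the case where both are present.

Here we remove the smallness of the potentials, the repulsivity, the ratio condition, the loss for $n=3$, and two of the three derivatives of $a$. We then replace the starshaped geometry by a condition which is necessary and sufficient.

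We study the equation
\begin{equation}\label{eq:helm}
(L-z)v=f,\qquad L=-\nb\cdot a(x)\nb+c(x),\qquad z\in\mathbb C\setminus\R,
\end{equation}
with $f\in L^2(\Omega)$ and Dirichlet conditions. The set $\Omega\subseteq\R^n$, $n\ge3$, is the complement of a compact, possibly empty set, and functions on $\Omega$ are extended by zero. The coefficients are real and defined on $\R^n\setminus\{0\}$, where $a$ and $b$ are locally Lipschitz. We write $\hx=x/r$, $|a'|=\sum_j|\partial_ja|$ (operator norms) and $\|g\|_{\ell^1L^\infty}=\sum_j\|g\|_{L^\infty(\cC_j)}$. The following three groups of assumptions are in force throughout, with \emph{arbitrary} positive constants $\nu,N,M,\gamma$.

\textsc{Assumptions on $a$}. The matrix $a$ is symmetric, and
\begin{equation}\label{eq:assa}
\nu I\le a(x)\le NI,\qquad \|ra'\|_{\ell^1L^\infty}\le M.
\end{equation}

\textsc{Assumptions on $b$}. The field $db=[\partial_jb_l-\partial_lb_j]_{j,l}$ satisfies
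\begin{equation}\label{eq:assb}
|db(x)\,a(x)\hx|\le Mr^{-2}.
\end{equation}

\textsc{Assumptions on $c$}. We have $|c|\le Mr^{-2}$ and, for $u\in C_c^\infty(\Omega\setminus\{0\})$,
\begin{equation}\label{eq:hardy}
q(u):=\int a\nb u\cdot\overline{\nb u}+c|u|^2\ \ge\ \gamma\int r^{-2}|u|^2 .
\end{equation}

\begin{remark}[Selfadjointness and positivity]
Let $H$ be the completion of $C_c^\infty(\Omega\setminus\{0\})$ in the norm $\|\nb u\|_{L^2}+\|u\|_{L^2}$. The form $q$ is closed on $H$, see \eqref{eq:coerc}, and $L$ is the associated selfadjoint operator. By the diamagnetic and Hardy inequalities, \eqref{eq:hardy} holds for every $b$ if $c\ge-\kappa r^{-2}$ with $\kappa<\nu(n-2)^2/4$. For a nonnegative operator, \eqref{eq:hardy} is also necessary for the second estimate in \eqref{eq:est1} below, since that estimate bounds $r^{-1}(L+t)^{-1/2}$ uniformly in $t>0$.
\end{remark}

The bounds we seek are
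\begin{equation}\label{eq:est1}
|z|^{1/2}\|v\|_{\dot Y}\le C\|f\|_{\dot Y^*},\qquad \|r^{-1}v\|_{L^2}\le C\|rf\|_{L^2},
\end{equation}
\begin{equation}\label{eq:est2}
\|v\|_{\dot X}+\|\nb v\|_{\dot Y}\le C\|f\|_{\dot Y^*}.
\end{equation}
For \eqref{eq:est2} one needs a further lower bound on the potential:
\begin{equation}\label{eq:lower}
c(x)\ge-\frac{(n-1)(n-3)}{4\,a(x)^{-1}x\cdot x}-c_0(x),\qquad c_0\ge0,\quad \|r^2c_0\|_{\ell^1L^\infty}\le M .
\end{equation}
We say that \emph{the resolvent estimates hold} on a set of values of $z$ if, with one constant $C$ for the whole set, the solutions of \eqref{eq:helm} satisfy \eqref{eq:est1}, and satisfy \eqref{eq:est2} as well in case \eqref{eq:lower} is true.

We call $\Omega$ \emph{$a$-starshaped} if the forward integral curves of $a(x)x$ which start in $\Omega\setminus\{0\}$ stay in $\Omega$. This requires no regularity of $\partial\Omega$. For a $C^1$ boundary with normal $\vec\nu$ pointing out of $\Omega$, it is the condition $a(x)x\cdot\vec\nu\le0$ of \cite{CDL1}, by the invariance theorem in \cite{Bony}.

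\begin{theorem}\label{the:1}
Let $n\ge3$. Assume that $\Omega$ is $a$-starshaped and that
\begin{equation}\label{eq:small}
r|a'(x)|\le\frac{\nu^2}{6N}.
\end{equation}
Then the resolvent estimates hold on $\mathbb C\setminus\R$, with $C$ depending only on $n,\nu,N,M,\gamma$.
\end{theorem}

\begin{remark}
The hypotheses of either theorem of \cite{CDL1} give \eqref{eq:assa}, \eqref{eq:assb}, \eqref{eq:lower}, \eqref{eq:small} and $-\kappa r^{-2}\le c\le Mr^{-2}$ with $\kappa<\nu/4$. Thus Theorem \ref{the:1} covers both, in the homogeneous norms. Its proof uses no compactness, so $C$ is computable, but we do not reproduce the numerical values of \cite{CDL1}. The theorem applies to every $c$ with $0\le c\le Mr^{-2}$ and every field of size $O(r^{-2})$. To our knowledge this is new even for $a=I$, $b=0$, $\Omega=\R^n$.
\end{remark}

The second result drops both geometric hypotheses.

\begin{theorem}\label{the:2}
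Let $n\ge3$ and let $\Omega$ be connected.
\begin{enumerate}
\item[(i)] The resolvent estimates hold on every bounded subset of $\mathbb C\setminus\R$.
\item[(ii)] Suppose $0\notin\partial\Omega$. The resolvent estimates hold on $\mathbb C\setminus\R$ if and only if for every $R>0$ there are $C_R,k_R$ such that
\begin{equation}\label{eq:NT}
k\|u\|_{L^2}\le C_R\|(L-k^2)u\|_{L^2}
\end{equation}
for all $k\ge k_R$ and all $u\in D(L)$ supported in $\{r\le R\}$.
\end{enumerate}
\end{theorem}

If $a\in C^1(\overline\Omega)$ and $\partial\Omega$ is $C^2$, the metric $a^{-1}$ has generalized geodesics, which reflect or glide at the boundary and need not be unique \cite{BDL2}. We call $(\Omega,a)$ \emph{nontrapping} if, for each $R$, those contained in $\{r\le R\}$ have uniformly bounded length.

\begin{theorem}\label{the:3}
Let $n\ge3$, let $\Omega$ be connected with $C^2$ boundary and $0\notin\partial\Omega$, let $a\in C^1(\overline\Omega)$, and assume $(\Omega,a)$ is nontrapping. If $0\in\Omega$, assume also that $b$ is Lipschitz near $0$ and that $r^2c\to0$ as $x\to0$. Then the resolvent estimates hold on $\mathbb C\setminus\R$.
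\end{theorem}

Thus, within our class of coefficients, a large magnetic potential and a nontrapping obstacle may be present together. We do not obtain a general criterion for \eqref{eq:NT} in terms of rays when $a$ is merely Lipschitz, or when a pole of order exactly $r^{-2}$ lies inside $\Omega$. In those cases Theorem \ref{the:1} is our only explicit sufficient condition.

The decay assumptions on $c$ and $a'$, and the constant in \eqref{eq:lower}, are optimal.

\begin{proposition}\label{pro:sharp}
Let $n\ge3$, $\Omega=\R^n$ and $b=0$.
\begin{enumerate}
\item[(i)] Let $m(r)\ge0$ tend to $\infty$ as $r\to0$, or as $r\to\infty$. Then both estimates \eqref{eq:est1} fail for $a=I$ and some $c$ with $0\le c\le m(r)r^{-2}$.
\item[(ii)] Let $\omega>0$ be continuous and nonincreasing with $\int_1^\infty\omega=\infty$. Then both estimates \eqref{eq:est1} fail for $c=0$ and some uniformly elliptic $a$ which equals $I$ for $r\le1$ and satisfies \eqref{eq:small} and $|a'|\le\omega(r)$.
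\item[(iii)] Let $c_0$ be radial, with $0\le c_0\le\frac18r^{-2}$ and $\int_0^\infty rc_0\,dr=\infty$. Then for $a=I$ and $c=-\frac{(n-1)(n-3)}{4r^2}-c_0$, condition \eqref{eq:hardy} holds but \eqref{eq:est2} fails.
\end{enumerate}
\end{proposition}

Part (i) is in the spirit of Duyckaerts' example \cite{Duy}, where $m$ is a power of a logarithm. Part (ii) is a construction of Wigner--von Neumann type.

\begin{remark}[The method]
At frequency $k=|z|^{1/2}$, inequality \eqref{eq:hardy} controls the region $kr\ll1$, and the potentials are negligible for $kr\gg1$. We cross the remaining region with a Carleman estimate built on the multiplier $a\hx\cdot\nb$ of \cite{CDL1}. We keep only the Lipschitz part of its divergence as the zero order multiplier, so that $a$ is differentiated just once. Combining Carleman and Morawetz weights goes back to \cite{CV,RT,Dat}; see \cite{KoT} for Carleman estimates at infinity with Lipschitz metrics. Norms adapted to the frequency, and the division into three frequency ranges, are used in \cite{MMT,MST}. Theorem \ref{the:3} relies on the observability theorem of Burq, Dehman and Le Rousseau \cite{BDL1}, and on the known link between observability and resolvent bounds \cite{BZ}.
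\end{remark}

\subsection{Applications}

Kato's theory \cite{Kato} turns \eqref{eq:est1} into bounds for the Schr\"odinger and wave flows. The weighted elliptic estimate assumed for this purpose in \cite{CDL1} is not needed for the following ones.

\begin{corollary}\label{cor:flows}
Under the hypotheses of Theorem \ref{the:1} or of Theorem \ref{the:3},
\[
\|r^{-1}e^{itL}f\|_{L^2_{t,x}}
+\sup_{R>0}R^{-\frac12}\Big(\|\one{r\le R}L^{\frac14}e^{itL}f\|_{L^2_{t,x}}
+\|\one{r\le R}e^{it\sqrt L}f\|_{L^2_{t,x}}\Big)\le C\|f\|_{L^2}.
\]
Moreover, let $L=-\Delta+c$ on $\R^n$, where $|c|\le Mr^{-2}$ and \eqref{eq:hardy} holds. Then
\[
\|e^{itL}f\|_{L^p_tL^s_x}\le C\|f\|_{L^2},\qquad \tfrac2p+\tfrac ns=\tfrac n2,\quad 2\le p\le\infty .
\]
\end{corollary}

The last statement is the Schr\"odinger estimate of \cite{BPST} without the hypothesis on $\partial_r(rc)$.

\section{Basic identities and inequalities}

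We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and product of $L^2$, and sum over repeated indices. Unless stated otherwise, $C$ and the constants in $\lesssim$ depend only on $n,\nu,N,M,\gamma$. We set
\[
A^b=\nb\cdot a\nb,\qquad Z=a\hx,\qquad \ha=Z\cdot\hx ,
\]
and, for a given function $u$,
\[
W=a\nb u,\quad W_r=\hx\cdot W=Z\cdot\nb u,\quad W_\perp=W-W_r\hx,\quad E=W\cdot\overline{\nb u}.
\]
Note that $\nu|\nb u|\le|W|$ and $\nu E\le|W|^2$.

We have $\nu\|\nb u\|^2\le q(u)+M\|u/r\|^2$. Hence, by \eqref{eq:hardy} and the magnetic Hardy inequality,
\begin{equation}\label{eq:coerc}
q(u)\simeq\|\nb u\|^2+\|u/r\|^2\simeq\|\nb u\|^2 .
\end{equation}
A \emph{cutoff} at scale $s$ is a function $\chi=\chi_*(r/s)$, with $\chi_*$ smooth, valued in $[0,1]$, and constant near $0$ and near $\infty$. For $u\in D(L)$ we have $\chi u\in D(L)$ and
\begin{gather}
q(\chi u)=\Re(Lu,\chi^2u)+\int (a\nabla\chi\cdot\nabla\chi)|u|^2,\label{eq:loc}\\
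|[L,\chi]u|\lesssim(s^{-1}|\nb u|+s^{-2}|u|)\one{\supp\nabla\chi}.\label{eq:comm}
\end{gather}
We shall also use Kato's inequality. If $u\in D(L)$ and $G\ge0$ is Lipschitz with compact support in $\R^n\setminus\{0\}$, then
\begin{equation}\label{eq:kato}
\int a\nabla|u|\cdot\nabla G+c|u|G\le\int|Lu|\,G .
\end{equation}
It follows by testing $Lu$ against $Gu(|u|^2+\eta^2)^{-1/2}\in H$, taking real parts and letting $\eta\to0$.

We call $r_0>0$ \emph{admissible} if \eqref{eq:small} holds for $r>r_0$ and the forward integral curves of $Z$ starting in $\Omega\cap\{r>r_0\}$ stay in $\Omega$. The next inequality is the Rellich--Morawetz identity with its boundary term discarded. We derive it by the classical device of inner variations, which needs no second derivatives of $u$.

\begin{proposition}\label{pro:rellich}
Let $r_0$ be admissible, let $w(r)\ge0$ be locally Lipschitz, and put $X=wZ$. If $u\in D(L)$ has compact support in $\{r>r_0\}$, then
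\begin{multline}\label{eq:rellich}
\int 2\Re\big(\overline{W_j}\,\partial_jX_l\,\partial^b_lu\big)-(X\cdot\nabla a)\nb u\cdot\overline{\nb u}-E\dv X\\
+2\Re\int A^bu\;\overline{X\cdot\nb u}\ \le\ 2M\int\frac w{r^2}|W||u| .
\end{multline}
\end{proposition}

\begin{proof}
We may assume that $w$ has compact support in $(r_0,\infty)$. Let $\Phi_t$ be the flow of $X$, which is bi-Lipschitz, and let $J_t=[\partial_j\Phi_{t,l}]_{j,l}$. As $t\to0$, the maps $t^{-1}(\Phi_t-\mathrm{id})$ tend to $X$ uniformly, with bounded Lipschitz norms. So $t^{-1}(J_t-I)\to[\partial_jX_l]$ weak-$*$ in $L^\infty$. Also $t^{-1}(g\circ\Phi_t-g)\to X\cdot\nabla g$ boundedly and a.e.\ for Lipschitz $g$.

Put $u_t=(e^{-itb\cdot X}u)\circ\Phi_t^{-1}$. For $t\ge0$ we have $\Phi_t(\Omega)\subseteq\Omega$, hence $u_t\in H$. Moreover $t^{-1}(u_t-u)\to-X\cdot\nb u$ in $L^2$. The form $Q(u)=\int E$ is nonnegative, so that
\begin{equation}\label{eq:convex}
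Q(u_t)-Q(u)\ge-2\Re(A^bu,u_t-u).
\end{equation}
By the chain rule,
\[
(\nb u_t)\circ\Phi_t=e^{-itb\cdot X}J_t^{-1}(\nb u+it\beta_tu),\qquad
\beta_t=\frac{J_t\,(b\circ\Phi_t)-b}t-\nabla(b\cdot X),
\]
and $\beta_t\to-db\,X$ weak-$*$ in $L^\infty$. Change variables by $\Phi_t$ in $Q(u_t)$. Each of $a\circ\Phi_t$, $J_t^{-1}$, $\det J_t$ differs from its value at $t=0$ by $O(t)$, uniformly in $x$. Therefore $t^{-1}(Q(u_t)-Q(u))$ tends to
\[
\int (X\cdot\nabla a)\nb u\cdot\overline{\nb u}+E\dv X-2\Re\big(\overline{W_j}\,\partial_jX_l\,\partial_l^bu\big)-2\Re\big(iu\,\overline W\cdot db\,X\big).
\]
Now divide \eqref{eq:convex} by $t$, let $t\downarrow0$ and use \eqref{eq:assb}.
\end{proof}

\section{Morrey--Campanato norms adapted to the frequency}

For $k>0$ define
\begin{align*}
\|v\|_k^2&=\sup_{R\ge1/k}\frac1R\int_{r\le R}|\nb v|^2+(k^2+r^{-2})|v|^2,\\
[f]_k&=k^{1/2}\|\one{r\le1/k}\,rf\|+\|\one{r\ge1/k}\,f\|_{\dot Y^*}.
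\end{align*}
The first norm is finite on $H$. Summation over dyadic annuli gives
\begin{equation}\label{eq:embed}
k\|v\|_{\dot Y}+k^{1/2}\|v/r\|\lesssim\|v\|_k,\qquad
[f]_k\lesssim\min\big\{\|f\|_{\dot Y^*},\,k^{1/2}\|rf\|\big\}.
\end{equation}
We fix once and for all
\[
\delta=\min\{1/4,\sqrt{\gamma/32}\}.
\]
The Cauchy--Schwarz inequality on $\{r\le1/k\}$ and on each remaining annulus gives
\begin{equation}\label{eq:dual}
k\int|f||v|+\int_{r\ge\delta/k}|f||\nb v|\lesssim[f]_k\|v\|_k .
\end{equation}

The norm $\|v\|_k$ does not control the left side of \eqref{eq:est2} at scales below $1/k$. The following zero energy estimate fills this gap. It is the only place where \eqref{eq:lower} is used.

\begin{lemma}\label{lem:zero}
Assume \eqref{eq:lower}. If $u\in D(L)$ has bounded support, then
\[
\|\nb u\|_{\dot Y}+\|u/r\|_{\dot Y}\lesssim\|Lu\|_{\dot Y^*}.
\]
\end{lemma}

\begin{proof}
Let $\cF=\|Lu\|_{\dot Y^*}$ and
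\[
\beta_j=2^{-j/2}\big\||\nb u|+|u|/r\big\|_{L^2(r\le2^j)},\qquad
\epsilon_j=\big\|r|a'|+r^2c_0\big\|_{L^\infty(\cC_j)}.
\]
We must show that $\sup_j\beta_j\lesssim\cF$.

The function $d=(a^{-1}x\cdot x)^{1/2}\simeq r$ satisfies $a\nabla d=x/d+O(r|a'|)$ and $x\cdot\nabla d=d+O(r^2|a'|)$. For $R=2^j$ let $G(s)=s^{-\frac{n-1}2}\frac s{R+s}$. Then $s|G'|+s^2|G''|\lesssim G$ and
\[
-G''-\frac{n-1}sG'-\frac{(n-1)(n-3)}{4s^2}G=\frac{2R}{(R+s)^3}\,s^{-\frac{n-1}2}.
\]
With $G$ and its derivatives evaluated at $d$, we have
\[
a\nabla(G(d))=G'\frac xd+O(|a'|G),\qquad
\dv\Big(G'\frac xd\Big)=G''+\frac{n-1}dG'+O\Big(|a'|\frac Gr\Big).
\]
Use $G(d)$ in \eqref{eq:kato}, and integrate the term $G'\frac xd\cdot\nabla|u|$ by parts. Both steps are justified by cutting off near the origin, since $G/r$ is locally square integrable and $\nabla|u|,u/r\in L^2$. By \eqref{eq:lower} we obtain
\[
\int\frac{2R\,d^{-\frac{n-1}2}}{(R+d)^3}|u|\le\int|Lu|G+C\int(r|a'|+r^2c_0)\frac Gr\Big(|\nb u|+\frac{|u|}r\Big).
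\]
Keeping only $\cC_{j+1}$ on the left, and using Cauchy--Schwarz on each $\cC_l$ on the right, we get
\begin{equation}\label{eq:L1}
2^{-j\frac{n+3}2}\|u\|_{L^1(\cC_{j+1})}\lesssim\cF+\sum_l\min\{1,2^{l-j}\}\,\epsilon_l\beta_l .
\end{equation}

Next use \eqref{eq:coerc} and \eqref{eq:loc} with $\chi=1$ for $r\le2^j$ and $\chi=0$ for $r\ge2^{j+1}$. Since $\|\chi rLu\|\lesssim2^{j/2}\cF$, this gives $\beta_j\lesssim\cF+2^{-3j/2}\|u\|_{L^2(\cC_{j+1})}$. For any $\eta>0$, the Gagliardo--Nirenberg inequality for $|u|$ gives
\[
\|u\|_{L^2(\cC_{j+1})}\le\eta2^j\|\nb u\|_{L^2(\cC_{j+1})}+C_\eta2^{-jn/2}\|u\|_{L^1(\cC_{j+1})}.
\]
Take $\eta$ small and insert \eqref{eq:L1}, using $\beta_l\le2^{(j+1-l)/2}\beta_{j+1}$ for $l\le j$. The result is
\[
\beta_j\le\tfrac12\beta_{j+1}+C\cF+C\sum_{l>j}\tilde\epsilon_l\beta_l,\qquad
\tilde\epsilon_l=\sum_{i\le l}2^{(i-l)/2}\epsilon_i,\qquad \sum_l\tilde\epsilon_l\lesssim1 .
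\]
The numbers $B_j=\sup_{l\ge j}\beta_l$ are finite, so $B_j\le S_j:=2C\cF+2C\sum_{l>j}\tilde\epsilon_lB_l$. Hence $S_{j-1}\le(1+2C\tilde\epsilon_j)S_j$. Since $S_j\to2C\cF$ as $j\to+\infty$, we conclude that $S_j\lesssim\cF$ for all $j$.
\end{proof}

\begin{lemma}\label{lem:reduce}
The resolvent estimates hold on any set of $z$ on which the solutions of \eqref{eq:helm} satisfy
\begin{equation}\label{eq:main}
\|v\|_k\le C_1[f]_k,\qquad k=|z|^{1/2}.
\end{equation}
Their constant depends only on $C_1,n,\nu,N,M,\gamma$.
\end{lemma}

\begin{proof}
Estimates \eqref{eq:est1} follow from \eqref{eq:embed}. Assume \eqref{eq:lower}, and let $\chi=1$ for $r\le1/k$ and $\chi=0$ for $r\ge2/k$. By \eqref{eq:comm},
\[
\|L(\chi v)\|_{\dot Y^*}=\|\chi f+z\chi v+[L,\chi]v\|_{\dot Y^*}\lesssim\|f\|_{\dot Y^*}+\|v\|_k .
\]
Lemma \ref{lem:zero} controls the radii $R\le1/k$ in $\|\nb v\|_{\dot Y}+\|v/r\|_{\dot Y}$, and $\|v\|_k$ controls the others. Finally $\|v\|_{\dot X}\lesssim\|\nb v\|_{\dot Y}+\|v/r\|_{\dot Y}$, by the trace inequality for $|v|$ on $\{R/2<r<R\}$.
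\end{proof}

\section{Proof of the Theorems}

By Lemma \ref{lem:reduce}, our goal is \eqref{eq:main}. For a solution of \eqref{eq:helm} we write
\[
k=|z|^{1/2},\qquad \epsilon=|z-k^2|,\qquad \Pi=[f]_k\|v\|_k .
\]

\subsection{Estimate of the $\epsilon$ term}
We have $q(v)-z\|v\|^2=(f,v)$, and the distance from $z$ to $[0,\infty)$ is at least $\epsilon/2$. Hence $\epsilon\|v\|^2\le2|(f,v)|$. Since $\epsilon\le2k^2$, it follows that $\epsilon q(v)\le4k^2|(f,v)|$. By \eqref{eq:coerc} and \eqref{eq:dual},
\begin{equation}\label{eq:eps}
\epsilon\big(\|\nb v\|^2+k^2\|v\|^2\big)\lesssim k\Pi .
\end{equation}
As $|(L-k^2)v|\le|f|+\epsilon|v|$, estimates \eqref{eq:dual} and \eqref{eq:eps} give
\begin{equation}\label{eq:source}
\int_{r\ge\delta/k}|(L-k^2)v|\,\big(|\nb v|+k|v|\big)\lesssim\Pi .
\end{equation}
This allows us to work with the real energy $k^2$, whatever the argument of $z$.

\subsection{Choice of the weights}
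Let $r_0\ge\delta$ be admissible. All the properties below are meant for $r>r_0$.

Let $r\theta(r)$ be affine on each interval $[2^j,2^{j+1}]$, with value
\[
\min\big\{1,\ 6N\nu^{-2}\|ra'\|_{L^\infty(\cC_j\cup\cC_{j+1})}\big\}
\]
at $r=2^j$. By \eqref{eq:assa} and \eqref{eq:small},
\begin{equation}\label{eq:theta}
\frac{6N}{\nu^2}|a'|\le\theta\le\frac1r,\qquad|\theta'|\lesssim r^{-2},\qquad\int_0^\infty\theta\,dr\lesssim1 .
\end{equation}
For $R>0$, the Morawetz weight is
\[
w=\exp\int_0^r(\theta+\mu_R),\qquad\mu_R=\frac R{(R+r)^2}\le\frac1r .
\]
It satisfies $w\simeq1$ and $r|w'|+r^2|w''|\lesssim1$, uniformly in $R$.

The Carleman phase depends on a small $\sigma\in(0,\frac12]$ and a large $T\ge1/\delta$:
\[
\varphi=\int_{r_0}^rh,\qquad h(r)=\sigma\,\frac{(r/\rho)^{-\sigma}}{1+r/\rho},
\]
where $\rho>0$ is determined by $r_0h(r_0)=T$. We also put
\[
m=1+h,\qquad\mu=\min\{1/r,\ h+\mu_R\}\ge\mu_R .
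\]
The function $h$ decreases and $r^{1+\sigma}h$ increases. Hence $|h'|\le2h/r$ and $|\mu'|\le2r^{-2}$. Moreover $(rm)^2\ge r^2h\ge T\delta$, so that
\begin{equation}\label{eq:large}
rm\ge1,\qquad\mu r^2m\ge\min\{rm,r^2h\}\ge\sqrt{T\delta}.
\end{equation}
We claim that
\begin{equation}\label{eq:hh}
h|h'|\le\sigma\mu m^2+2mr^{-2}.
\end{equation}
Indeed, with $s=r/\rho$ we have $rh|h'|=\sigma h^2+\sigma^2s^{1-2\sigma}(1+s)^{-3}\le\sigma m^2$. This settles the points where $\mu=1/r$. At the other points $h\le1/r$, and then $h|h'|\le2hr^{-2}$.

Finally, uniformly in $r_0\ge\delta$,
\begin{equation}\label{eq:phase}
\varphi(3r_0)-\varphi(2r_0)\ge r_0h(3r_0)\ge T/9,\qquad\varphi(\infty)\le C(T,\sigma,\delta).
\end{equation}
To check the last bound, suppose first that $\rho\le r_0$. Then $h(r)\le2h(r_0)(r_0/r)^{1+\sigma}$ and $\varphi(\infty)\le2T/\sigma$. If $\rho>r_0$, then $T\ge\frac\sigma2\delta^{1-\sigma}\rho^\sigma$ bounds $\rho$, and $\int_0^\infty h\le2\rho$.

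\subsection{The Carleman estimate}

\begin{proposition}\label{pro:carl}
There are $\sigma$ and $T_0$, depending only on $n,\nu,N,M,\gamma$, with the following property. Let $r_0\ge\delta$ be admissible and $T\ge T_0$. If $v\in D(L)$ vanishes near $\{r\le r_0\}$ and $g=(L-1)v$, then
\begin{equation}\label{eq:carl}
\big\|e^\varphi(|\nb v|+|v|)\big\|_{\dot Y}^2\lesssim\int e^{2\varphi}|g|\,\big(|\nb v|+m|v|\big).
\end{equation}
\end{proposition}

\begin{proof}
Since $\varphi$ and $m$ are bounded on $\{r>r_0\}$, by \eqref{eq:comm} we may assume that $v$ has compact support. The function $u=e^\varphi v$ solves
\[
A^bu+pu=F,\qquad p=1+h^2\ha,\qquad F=2hW_r+F_0,
\]
where $F_0=(\dv(hZ)+c)u-e^\varphi g$. Thus $p\simeq m^2$ and
\begin{equation}\label{eq:F0}
|F_0|\le C(hr^{-1}+r^{-2})|u|+e^\varphi|g| .
\end{equation}
Let $\Lambda=E-p|u|^2$. Testing the equation against $\phi u$, with $\phi$ real and Lipschitz, gives
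\begin{equation}\label{eq:lagr}
\int\phi\Lambda=-\Re\int\overline u\,(W\cdot\nabla\phi+\phi F).
\end{equation}
We apply \eqref{eq:rellich} with $X=wZ$. Its last term on the left is
\[
2\Re\int A^bu\;\overline{X\cdot\nb u}=\int2w\Re(F\overline{W_r})+(p\dv X+X\cdot\nabla p)|u|^2,
\]
so the terms containing $\dv X$ add up to $-\Lambda\dv X$.

\emph{Terms in $|\nb u|^2$.} A direct computation gives
\[
\overline{W_j}\,\partial_jX_l\,\partial^b_lu=w'|W_r|^2+\frac wr|W_\perp|^2+w\overline{W_j}\,\big((\partial_ja)\hx\big)\cdot\nb u .
\]
By \eqref{eq:theta}, twice the last term and the term containing $X\cdot\nabla a$ are together bounded in modulus by
\[
(2\nu^{-1}+N\nu^{-2})\,w|a'||W|^2\le\tfrac12w\theta|W|^2 .
\]

\emph{The divergence.} We have
\[
\dv X=\phi_0+w(\partial_ja_{jl})\hx_l,\qquad\phi_0=w'\ha+\frac wr(\operatorname{tr}a-\ha).
\]
The second summand cannot be differentiated. We bound its contribution directly by
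\[
w|a'||\Lambda|\le\tfrac16w\theta\,(|W|^2+\nu p|u|^2).
\]

\emph{Terms in $|u|^2$.} Since $|Z|\ge\ha$, we have
\[
Z\cdot\nabla\ha=\frac2r(|Z|^2-\ha^2)+(Z\cdot\nabla a)\hx\cdot\hx\ge-N|a'| .
\]
Using $\nu h^2\le p$, we deduce
\[
X\cdot\nabla p=w\,(2hh'\ha^2+h^2Z\cdot\nabla\ha)\ge-2N^2wh|h'|-\tfrac16w\theta\nu p .
\]
With these three estimates, \eqref{eq:rellich} becomes
\begin{multline*}
\int(2w'+4wh)|W_r|^2+\frac{2w}r|W_\perp|^2-\frac{w\theta}3\big(2|W|^2+\nu p|u|^2\big)-\phi_0\Lambda\\
\le\int w\,\Big(2|F_0||W_r|+2N^2h|h'||u|^2+\frac{2M}{r^2}|W||u|\Big)=:\mathcal R .
\end{multline*}

\emph{Positivity.} Since $w'=(\theta+\mu_R)w$ and $\theta\le1/r$,
\[
(2w'+wh)|W_r|^2+\frac{2w}r|W_\perp|^2-w\theta|W|^2\ge w\mu|W|^2 .
\]
We use the inequality $|W|^2\ge\nu p|u|^2+\nu\Lambda$ twice, with the weights $w\theta/3$ and $w\mu/2$. This yields
\begin{equation}\label{eq:pos}
\int\frac{w\mu}2\big(|W|^2+\nu p|u|^2\big)+3wh|W_r|^2\le\int\phi\Lambda+\mathcal R,
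\end{equation}
where $\phi=\phi_0-\nu w(\theta/3+\mu/2)$. The function $\phi$ is Lipschitz, with $r|\phi|+r^2|\nabla\phi|\lesssim w$.

\emph{The remainders.} By \eqref{eq:F0}, \eqref{eq:lagr}, \eqref{eq:hh} and $1/r\le m$, the right side of \eqref{eq:pos} is at most
\[
C\int w\Big(\frac hr|W_r||u|+\frac{|W||u|}{r^2}+\frac m{r^2}|u|^2+\sigma\mu m^2|u|^2+e^\varphi|g|(|W|+m|u|)\Big),
\]
with $C$ independent of $\sigma,T,R,r_0$. Now $Chr^{-1}|W_r||u|\le h|W_r|^2+C^2mr^{-2}|u|^2$, and by \eqref{eq:large}
\[
\frac{|W||u|}{r^2}+\frac m{r^2}|u|^2\lesssim\frac{|W|^2+m^2|u|^2}{r^2m}\le\frac{\mu\,(|W|^2+m^2|u|^2)}{\sqrt{T\delta}} .
\]
For $\sigma$ small and $T$ large, all the terms not containing $g$ are therefore absorbed by the left side of \eqref{eq:pos}. What remains is
\[
\int\mu\,(|W|+m|u|)^2\lesssim\int e^\varphi|g|\,(|W|+m|u|).
\]
We have $|W|+m|u|\simeq e^\varphi(|\nb v|+m|v|)$, and $\mu\ge1/(4R)$ for $r\le R$. Taking the supremum over $R$ proves \eqref{eq:carl}.
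\end{proof}

\subsection{Estimate in the exterior region}

\begin{proposition}\label{pro:ext}
Let $v$ solve \eqref{eq:helm} and let $r_0\ge\delta/k$ be admissible. For every $\eta>0$,
\begin{equation}\label{eq:ext}
\cE^2:=\big\|\one{r\ge3r_0}(|\nb v|+k|v|)\big\|_{\dot Y}^2\le C_\eta\Pi+\eta\|v\|_k^2,
\end{equation}
where $C_\eta$ depends only on $\eta,n,\nu,N,M,\gamma$.
\end{proposition}

\begin{proof}
The coefficients $a(x/k)$, $k^{-1}b(x/k)$, $k^{-2}c(x/k)$ on $k\Omega$ satisfy our assumptions with $2M$ in place of $M$, and $kr_0$ is admissible for them. So we may take $k=1$. Apply \eqref{eq:carl} to $\chi v$, where $\chi=0$ near $\{r\le r_0\}$ and $\chi=1$ for $r\ge2r_0$. For $r\ge r_0$ we have $m\le1+T/\delta\lesssim T$. By \eqref{eq:source} and \eqref{eq:comm},
\[
e^{2\varphi(3r_0)}\cE^2\lesssim Te^{2\varphi(\infty)}\Pi+Te^{2\varphi(2r_0)}\frac1{r_0}\int_{r\le2r_0}|\nb v|^2+|v|^2 .
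\]
By \eqref{eq:phase}, $\cE^2\le C(T)\Pi+CTe^{-2T/9}\|v\|_1^2$. It remains to take $T$ large.
\end{proof}

\subsection{Conclusion of the proofs}
Given an admissible $r_0\ge\delta/k$, from now on $\chi$ is a cutoff equal to $1$ for $r\le3r_0$ and to $0$ for $r\ge4r_0$. By \eqref{eq:coerc}, \eqref{eq:loc} and \eqref{eq:dual},
\begin{equation}\label{eq:inner}
\|v\|_k^2\lesssim k\,q(\chi v)+\cE^2,\qquad q(\chi v)\le k^2\|\chi v\|^2+Ck^{-1}(\Pi+\cE^2).
\end{equation}

\subsubsection{Proof of Theorem \ref{the:1}}
Every radius is admissible, and we take $r_0=\delta/k$. By \eqref{eq:hardy} and the choice of $\delta$,
\[
k^2\|\chi v\|^2\le16\delta^2\|\chi v/r\|^2\le\tfrac12q(\chi v).
\]
Thus \eqref{eq:inner} gives $\|v\|_k^2\lesssim\Pi+\cE^2$. By \eqref{eq:ext} with $\eta$ small, $\|v\|_k^2\lesssim\Pi$. This is \eqref{eq:main}.\qed

\subsubsection{Proof of Theorem \ref{the:2}}
From here on, constants may depend on $L$ and $\Omega$. By \eqref{eq:assa}, there is $R_0$ such that all $r_0\ge R_0$ are admissible. For $k\le\delta/R_0$ the preceding proof applies unchanged. For larger $k$ we take $r_0=R_0$.

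\emph{Bounded frequencies.} Suppose that \eqref{eq:main} fails in a range $\delta/R_0\le k\le k_*$. Then there are solutions with $z_j\to z$, $\|v_j\|_{k_j}=1$ and $[f_j]_{k_j}\to0$. By \eqref{eq:ext}, $\cE_j\to0$.

The functions $\chi v_j$ are bounded in $H$. By Rellich's theorem away from the origin and \eqref{eq:coerc} near it, a subsequence converges to some $u$, weakly in $H$ and strongly in $L^2$. Also
\[
(L-z_j)\chi v_j=\chi f_j+[L,\chi]v_j\to0\quad\text{in }L^2_{loc}(\R^n\setminus\{0\}).
\]
So $(L-z)u=0$ in the connected open set $\Omega\setminus\{0\}$, and $u=0$ for $r>4R_0$. Second order elliptic equations with real Lipschitz principal part and locally bounded lower order terms have the unique continuation property \cite[Section 17.2]{Hor}. Hence $u=0$. Then \eqref{eq:inner} gives $\|v_j\|_{k_j}\to0$, a contradiction. This proves (i).

\emph{Necessity of \eqref{eq:NT}.} For functions supported in $\{r\le R\}$ we have $\|u\|\le R^{1/2}\|u\|_{\dot Y}$ and $\|g\|_{\dot Y^*}\lesssim R^{1/2}\|g\|$. So \eqref{eq:NT} follows from the first estimate in \eqref{eq:est1} by letting $z\to k^2$.

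\emph{Localization at the origin.} Let $0\notin\partial\Omega$ and let $k$ be large. Fix a small $r_1>0$, and a cutoff $\chi_0$ supported in $\{r<r_1\}$ and equal to $1$ for $r\le r_1/2$. We claim that
\begin{equation}\label{eq:origin}
\|\chi_0v\|_k^2\lesssim[f]_k^2+q(\chi v),
\end{equation}
and that in proving \eqref{eq:main} one may assume $f=0$ for $r<r_1/2$. Both claims are trivial if $0\notin\overline\Omega$.

Suppose $\{r\le3r_1\}\subset\Omega$. By \eqref{eq:assa}, $a$ has a limit $a_0$ at the origin. With a cutoff $\zeta$ equal to $1$ for $r\le2r_1$ and to $0$ for $r\ge3r_1$, define $\tilde L$ on $\R^n$ by the coefficients
\[
\tilde a=a_0+\zeta(a-a_0),\qquad\tilde b=\zeta b,\qquad\tilde c=c+\tilde Mr^{-2}\one{r\ge r_1}.
\]
For small $r_1$, $\tilde a$ satisfies \eqref{eq:small}. Take cutoffs with $\chi_1^2+\chi_2^2=1$, where $\chi_1=1$ for $r\le r_1$ and $\chi_1=0$ for $r\ge2r_1$. The form of $\tilde L$ satisfies
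\begin{align*}
\tilde q(u)&=\sum_{i=1,2}\Big(\tilde q(\chi_iu)-\int(\tilde a\nabla\chi_i\cdot\nabla\chi_i)|u|^2\Big)\\
&\ge\gamma\|\chi_1u/r\|^2+(\tilde M-M-C)\|\one{r\ge r_1}u/r\|^2 .
\end{align*}
Thus for large $\tilde M$ the operator $\tilde L$ is covered by Theorem \ref{the:1} and satisfies \eqref{eq:main}. Since $\tilde L=L$ for $r<r_1$, applying this to $\chi_0v$ gives \eqref{eq:origin}. Next let $\tilde v=(\tilde L-z)^{-1}(\one{r<r_1/2}f)$. Then $\|\chi_0\tilde v\|_k\lesssim\|\tilde v\|_k\lesssim[f]_k$, and
\[
(L-z)(v-\chi_0\tilde v)=\one{r\ge r_1/2}f-[L,\chi_0]\tilde v .
\]
The right side vanishes for $r<r_1/2$, and its $[\,\cdot\,]_k$ norm is $\lesssim[f]_k$. This proves the second claim.

\emph{Sufficiency of \eqref{eq:NT}.} We now have $\|\chi f\|\lesssim[f]_k$. Split $\R^n$ at $r=r_1/2$ and $r=3R_0$. By \eqref{eq:origin} and the second inequality in \eqref{eq:inner},
\begin{align*}
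\|v\|_k^2&\lesssim\|\chi_0v\|_k^2+q(\chi v)+k^2\|\chi v\|^2+\cE^2\\
&\lesssim[f]_k^2+\Pi+\cE^2+k^2\|\chi v\|^2 .
\end{align*}
By \eqref{eq:eps}, $k\epsilon\|v\|^2\lesssim\Pi$. If $\epsilon\ge k$, this gives $k^2\|\chi v\|^2\lesssim\Pi$. If $\epsilon\le k$, we apply \eqref{eq:NT} to $\chi v$ and find
\[
k^2\|\chi v\|^2\lesssim\|\chi f\|^2+\epsilon^2\|v\|^2+\|[L,\chi]v\|^2\lesssim[f]_k^2+\Pi+\cE^2 .
\]
In both cases \eqref{eq:ext}, with $\eta$ small, yields \eqref{eq:main} for large $k$. The other frequencies were treated above.\qed

\subsubsection{Proof of Theorem \ref{the:3}}
We use the following result of \cite[Section 1.4]{BDL1}. \emph{Let $\mathcal M$ be a compact connected $C^2$ manifold with boundary, with a $C^1$ metric $g$ and a $C^1$ function $\kappa>0$. Let $O\subseteq\mathcal M$ be an open set which meets every generalized geodesic of some fixed length. Let $P=\tilde\kappa^{-1}\dv_{\tilde g}\tilde\kappa\nabla_{\tilde g}$, where $(\tilde\kappa,\tilde g)$ is close enough to $(\kappa,g)$ in $W^{1,\infty}$. Then there are $t_0,C$ such that the energy of every finite energy Dirichlet solution of $\partial_t^2V=PV$ is at most $C\|\partial_tV\|^2_{L^2((0,t_0)\times O)}$.}

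For such $P$ it follows that
\begin{equation}\label{eq:hautus}
k\|U\|\lesssim\|(P+k^2)U\|\qquad\text{if }U\in D(P)\text{ vanishes on }O.
\end{equation}
Indeed, let $V$ be the solution with the same Cauchy data as $e^{ikt}U$. Its energy is at least $\frac12k^2\|U\|^2$. By Duhamel's formula, $\|\partial_tV(t)\|_{L^2(O)}\le t\|(P+k^2)U\|$.

\emph{The case $c=0$.} The quoted result contains no magnetic potential. We turn $b$ into a small perturbation of a metric in one more variable, as in the Kaluza--Klein construction. Let $R$ be so large that the obstacle lies in $\{r<R\}$, and put
\[
\mathcal M=(\overline\Omega\cap\{r\le2R\})\times(\R/2\mathbb Z)_s,\qquad O=\{r>R\}\cup\{1<s<2\}.
\]
For a function $\eta(s)$, let $-P_\eta$ be the Dirichlet operator on $L^2(\mathcal M,dx\,ds)$ with quadratic form
\[
\int|a^{1/2}(\nabla U+\eta b\,\partial_sU)|^2+|\partial_sU|^2 .
\]
It has the form above with $\tilde\kappa=(\det a)^{1/2}$, and $\eta=0$ gives the product metric.

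Along a generalized geodesic of the product, the momentum dual to $s$ is conserved, also under reflection and gliding. So $s$ moves at constant speed, while $x$ follows a generalized geodesic of $a^{-1}$. If the total speed is $1$, one of the two speeds is at least $1/\sqrt2$. As $(\Omega,a)$ is nontrapping, $O$ is reached within a fixed time. Hence \eqref{eq:hautus} holds for $P_\eta$ whenever $\|\eta\|_{W^{1,\infty}}$ is small.

Choose $\zeta_j,\psi_j\in C_c^\infty(0,1)$, $j\ge1$, such that the $\zeta_j$ have disjoint supports, $\zeta_j=1$ near $\supp\psi_j$, and $\|\psi_j\|=1$. Fix $\eta=\sum\eta_j\zeta_j$, with numbers $\eta_j>0$ so small that \eqref{eq:hautus} holds for $P_\eta$ and $\eta_j\|\psi_j'\|\to0$.

Let $u\in D(L)$ be supported in $\{r\le R\}$, and let $U=u(x)\psi_j(s)e^{is/\eta_j}$. Then $U\in D(P_\eta)$ vanishes on $O$, and
\[
\nabla U+\eta b\,\partial_sU=e^{is/\eta_j}\big(\psi_j\nb u+\eta_j\psi_j'\,bu\big).
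\]
Differentiating once more and using \eqref{eq:hautus}, we get
\[
k\|u\|\le C\|(L-k^2)u\|+C\eta_j\|\psi_j'\|\,\|\nb u\|+C_j\|u\|,
\]
with $C$ independent of $j$. Moreover $\|\nb u\|\lesssim k\|u\|+\|(L-k^2)u\|$ for $k\ge1$. Taking first $j$ and then $k$ large proves \eqref{eq:NT}. By the proof of Theorem \ref{the:2}, the operator $-A^b$ satisfies \eqref{eq:main} for all $z\in\mathbb C\setminus\R$.

\emph{General $c$.} Write \eqref{eq:helm} as $(-A^b-z)v=f-cv$. The functions $\one{r>s}(f-cv)\in L^2$ converge to $f-cv$ in the dual of $H$ as $s\to0$. So the previous case gives $\|v\|_k\lesssim[f]_k+[cv]_k$. From the definition of the norms,
\[
[cv]_k\lesssim\|v\|_k\sum_{l\ge0}2^{-l}\,\|r^2c\|_{L^\infty(\Omega\cap\{r\le2^l/k\})} .
\]
The sum tends to $0$ as $k\to\infty$. This proves \eqref{eq:main} for large $k$, and Theorem \ref{the:2}(i) covers the rest.\qed

\section{Proof of the Corollary and of the sharpness results}

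\subsection{Proof of Corollary \ref{cor:flows}}
We recall two criteria from \cite{Kato}. Let $S$ be selfadjoint. The bound $\|Be^{itS}f\|_{L^2_{t,x}}\lesssim\|f\|$ holds if $B$ is closed and $B(S-z)^{-1}B^*$ is bounded uniformly for $z\notin\R$. For bounded $B$ it holds with constant $\sqrt{2\pi K}$, provided $\|\one{I}(S)B^*\|^2\le K|I|$ for all intervals $I$.

The first criterion and \eqref{eq:est1} give the estimate with $B=r^{-1}$. Next, by \eqref{eq:est1}, the operator $\one{r\le R}(L-z)^{-1}\one{r\le R}$ has norm $\lesssim R|z|^{-1/2}$. By Stone's formula, and since $\ker L=0$, the spectral measure of $\one{r\le R}\psi$ has density $\lesssim R\lambda^{-1/2}\|\psi\|^2$ on $(0,\infty)$. So the second criterion applies with $K\lesssim R$, both to $S=\sqrt L$, $B=\one{r\le R}$ and to $S=L$, $B=\one{r\le R}L^{1/4}\one{[0,\lambda_0]}(L)$. We then let $\lambda_0\to\infty$.

For the Strichartz estimate we argue as in \cite{BPST}. The function $u=e^{itL}f$ solves the free equation with source $cu$. By H\"older's inequality in Lorentz spaces,
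\[
\|cu\|_{L^2_tL^{2n/(n+2),2}_x}\lesssim\|rc\|_{L^{n,\infty}}\|u/r\|_{L^2_{t,x}}\lesssim\|f\| .
\]
The estimates of Keel and Tao \cite{KT} for the free equation admit sources in this space, and the claim follows.\qed

\subsection{Proof of Proposition \ref{pro:sharp}}
(i) Choose disjoint shells $\{r_j\le r\le4r_j\}$ and numbers $M_j\to\infty$ with $m\ge16M_j$ on the $j$-th shell. Let $c=M_jr_j^{-2}$ where $r/r_j\in[1,2]\cup[3,4]$, let $c=0$ elsewhere, and let $L$ be the Friedrichs extension of $-\Delta+c$. Both estimates \eqref{eq:est1} are scale invariant, so for each $j$ we rescale to $r_j=1$.

Let $u_j$ be the normalized Dirichlet ground state of $-\Delta+c$ on $\{1<r<4\}$. Its eigenvalue satisfies $\lambda_j\simeq1$, since $c\ge0$ and $c=0$ for $2<r<3$. Hence $u_j$ has $L^2$ norm $O(M_j^{-1/2})$ outside $\{2<r<3\}$. Fix $\chi\in C_c^\infty(\{1<r<4\})$ equal to $1$ near $\{2\le r\le3\}$. By Caccioppoli's inequality, $\nabla u_j\to0$ in $L^2(\supp\nabla\chi)$. Thus $\|(L-\lambda_j)\chi u_j\|\to0$ while $\|\chi u_j\|\to1$. Letting $z\to\lambda_j$, we contradict each estimate in \eqref{eq:est1}.

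(ii) Replace $\omega$ by $\min\{\omega,1/r\}/(100\sqrt n)$. By monotonicity its integral still diverges. We take $a=\alpha(r)I$, with $\alpha=1$ up to a large radius $r_1$. Let $u\ne0$ be the real radial solution of $Lu=u$ which is regular at the origin. With $y=r^{n-1}\alpha^{1/2}$, introduce Pr\"ufer variables by $y^{1/2}(u,\alpha^{1/2}u')=\varrho\,(\sin\vartheta,\cos\vartheta)$. They satisfy
\[
\vartheta'=\alpha^{-1/2}+\frac{y'}{2y}\sin2\vartheta,\qquad(\log\varrho)'=-\frac{y'}{2y}\cos2\vartheta .
\]
For $r\ge r_1$ we define $\alpha$ by coupling these equations with $(\log\alpha)'=\omega\cos2\vartheta$. Then
\[
(\log\varrho)'=-\frac{n-1}{2r}\cos2\vartheta-\frac\omega8(1+\cos4\vartheta).
\]
As long as $\frac12\le\alpha\le2$, we have $1=\alpha^{1/2}\vartheta'+O(1/r)$ and $\alpha'=O(1/r)$. An integration by parts then gives
\[
\int_{r_1}^t\beta\cos(l\vartheta)\,dr=O(1/r_1)\qquad\text{for }\beta\in\{\omega,1/r\},\quad l\in\{2,4\}.
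\]
So for large $r_1$ the bound $\frac12\le\alpha\le2$ persists for all $r$, and $a$ has the required properties with $\nu=\frac12$, $N=2$. Moreover $\log\varrho=-\frac18\int_{r_1}^r\omega+O(1)\to-\infty$. Therefore $\int_{r\le R}|u|^2+|\nabla u|^2=o(R)$.

Let $z=1+i/R$, and let $\chi=1$ for $r\le R$ and $\chi=0$ for $r\ge2R$. Then $\|(L-\bar z)\chi u\|=o(R^{-1/2})$. Fix $f\in C_c^\infty$ with $(f,u)=1$, and let $v=(L-z)^{-1}f$. Since $\|v\|^2\le R|(f,v)|$, for large $R$ we have
\[
1=|(v,(L-\bar z)\chi u)|\le o(1)\,|(f,v)|^{1/2}.
\]
Hence $|(f,v)|\to\infty$, which is incompatible with either estimate in \eqref{eq:est1}.

(iii) Since $(n-2)^2-(n-1)(n-3)=1$, Hardy's inequality gives \eqref{eq:hardy} with $\gamma=1/8$. If \eqref{eq:est2} were true, it would extend by continuity to $z=-t<0$. For radial functions put $U=r^{\frac{n-1}2}v$ and $F=r^{\frac{n-1}2}f$. Then $\|v\|_{\dot X}\simeq\sup_r|U|/r$, and the equation becomes
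\[
-U''+tU-c_0U=F,\qquad U\in H^1_0(0,\infty).
\]
Let $G_t$ be the Dirichlet Green operator of $-\partial_r^2+t$. Its kernel is positive and increases to $\min\{r,s\}$ as $t\downarrow0$. The series $U=\sum_lG_t(c_0G_t)^lF$ converges by Hardy's inequality, so $U\ge G_tc_0G_tF$ when $F\ge0$.

Take $F=R^{-1}\one{[R,2R]}$. Then $\|f\|_{\dot Y^*}\simeq1$, and $G_0F(s)=s$ for $s\le R$. Letting $t\downarrow0$ in \eqref{eq:est2}, we obtain $\int_r^Rs\,c_0(s)\,ds\lesssim1$ for all $0<r<R$. This contradicts the hypothesis on $c_0$.\qed

\end{document}
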